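\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\bU}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On localised three-dimensional water waves]{On the existence of localised three-dimensional water waves on sheared and stratified currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

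\begin{document}

\begin{abstract}
We prove that water of constant density carries no fully localised solitary waves on a non-uniform unidirectional current, provided that no layer of water is at rest relative to the wave. This holds for all amplitudes and all values of the surface tension, and also for veering currents whose relative speed is constant in no layer. When the density may vary, we construct capillary-gravity waves which are periodic in the direction of propagation and localised across it, on every analytic stratified shear flow without stagnation. Both results rest on streamline coordinates. The waves are obtained from a nonlocal equation on the surface, with surface tension as the bifurcation parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of whether a steady three-dimensional water wave can be localised when it travels on a current that varies with depth. A wave is called fully localised if it decays in every horizontal direction. We call it laterally localised if it is periodic in the direction of propagation and decays across it. Currents in nature are almost always sheared, and often stratified. Mathematically, the difficulty is that there is no stream function in three dimensions, and the steady Euler equations with vorticity are not elliptic.

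For irrotational flow, fully localised capillary-gravity waves were first constructed by Groves and Sun \cite{GS}, and later by other methods or in other regimes in \cite{BGSW,BGW,GLLWY}. Groves and Wahl\'en \cite{GW} extended the theory to Beltrami flows, for which the vorticity is a constant multiple of the velocity and the problem is again elliptic. Irrotational waves with a periodic profile in the direction of propagation and a non-periodic transverse profile were studied in \cite{G}. In two dimensions, solitary capillary-gravity waves exist for general distributions of vorticity \cite{GW2}. As far as we know, it has remained open whether fully localised waves exist on any current that is neither uniform nor Beltrami, even a linear one.

Other results on three-dimensional waves with vorticity are few; see the survey \cite{Survey}. Doubly periodic waves have been constructed on Beltrami flows \cite{LSW,HTW} and with small vorticity \cite{SVW}. On the side of rigidity, Wahl\'en \cite{W} excluded three-dimensional waves whose vorticity is a non-zero constant throughout the fluid. Seth, Varholm, Wahl\'en and Weber \cite{SVWW} showed that symmetric doubly periodic waves bifurcating from a non-uniform shear flow are two-dimensional to leading order. Neither result decides the localised problem, since a localised wave changes the vorticity and need not be small or symmetric. For stratified water, the three-dimensional existence results in the literature known to us concern layers of constant density, as in \cite{N}.

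We prove two theorems. Theorem \ref{MT1} shows that, for constant density, there are no fully localised waves on any non-uniform unidirectional current, unless a whole layer of water moves with the wave. It also covers veering currents whose speed relative to the wave is constant in no layer. We assume neither smallness, nor symmetry, nor the absence of stagnation points. Theorem \ref{MT2} shows that laterally localised waves do exist on every analytic stratified shear flow without stagnation, however large its vorticity and density gradient. We do not settle the fully localised problem for stratified water, or for general veering currents having a layer of constant speed.

Our starting point is the method of Henry and Matioc \cite{HM} for two-dimensional stratified waves. They pass to a fixed strip, solve the interior problem for a given surface, and are left with one nonlocal equation. Its linearisation is a Fourier multiplier, whose symbol they control by maximum principles without computing it, and they then vary the surface tension. To carry this over to three dimensions we flatten all the streamlines, and not only the surface. The interior equations then define an analytic map between fixed Banach spaces, without the loss of derivatives met in \cite{SVW}. One compatibility condition is left on each streamline. It can be solved when the density is allowed to vary, and it is an obstruction when the density is constant.

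Several ingredients have a history. That the Euler equations lose no derivatives in Lagrangian variables is due to Ebin and Marsden \cite{EM}. Labelling particles by their mean position is the device of Andrews and McIntyre \cite{AM}, and prescribing the conserved quantities in terms of averages along streamlines goes back to Lortz \cite{Lo}. The commuting flows on Bernoulli surfaces are Arnold's \cite{AK}. The mechanism behind the obstruction is the tilting of vortex lines by differential drift, known from formal calculations of Lighthill \cite{Li} and of Craik and Leibovich \cite{CL}. The final rescaling argument is in the spirit of \cite{FP}.

Section \ref{S:2} presents the governing equations and their form in streamline coordinates. Section \ref{S:3} proves the rigidity result, Theorem \ref{MT1}. Section \ref{S:4} reduces the stratified problem to the surface and ends with the existence result, Theorem \ref{MT2}.

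\section{The mathematical model}\label{S:2}

We write $\bx=(x,y)$ for the horizontal variables and $r=|\bx|$. In a frame moving with the wave, the fluid occupies
\[
\Omega_\eta:=\{(\bx,z)\,:\,-1<z<\eta(\bx)\}.
\]
The velocity $u$, the density $\rho>0$ and the pressure $P$ satisfy
\begin{subequations}\label{WW}
\begin{align}
\rho(u\cdot\nabla)u+\nabla P+g\rho e_3=0,\quad \dv u=0,\quad u\cdot\nabla\rho&=0&&\text{in }\Omega_\eta,\label{WWa}\\
u\cdot n&=0&&\text{on }\p\Omega_\eta,\label{WWb}\\
P+\sigma\mathcal H&=0&&\text{on }z=\eta.\label{WWc}
\end{align}
\end{subequations}
Here $g>0$ is the gravitational acceleration, $\sigma\geq0$ is the coefficient of surface tension, $n$ is the normal, and
\[
\mathcal H:=\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.
\]
By a solution we mean that $u,\rho,P\in C^2(\ov\Omega_\eta)$, and that $\eta>-1$ is of class $C^2$ and bounded together with its first and second derivatives. For any horizontal vector $\bU(z)$ and any $\rho_0(z)>0$ there is the \emph{laminar flow}
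\[
\eta=0,\qquad u=\bU(z),\qquad \rho=\rho_0(z),\qquad P=P_0(z):=-g\int_0^z\rho_0(t)\,dt.
\]
The profiles are understood to be extended above $z=0$.

We now describe the streamline coordinates for flows which are $2\pi/\kappa$-periodic in $x$. Let $D:=\R^2\times(-1,0)$, let $\av f$ be the average of $f$ over a period in $x$, and put $\Pi f:=f-\av f$. We seek a map $X=\mathrm{id}+\xi$ from $D$ onto the fluid domain which sends the lines parallel to the $x$-axis to streamlines. We also seek positive functions $m,\varrho$ of $(y,z)$ such that
\begin{equation}\label{Eul}
u\circ X=\sqrt{m/\varrho}\;X_x,\qquad \rho\circ X=\varrho,\qquad P\circ X=p.
\end{equation}
Define
\begin{equation}\label{SZ}
S:=\tfrac12\av{|\xi_x|^2},\qquad Z:=\av{X_3},\qquad
\alpha:=m\sum_{i=1}^3\p_x^2X_i\,\nabla X_i+g\varrho\nabla X_3 .
\end{equation}

\begin{lemma}\label{L:Lag}
Let $\xi,\xi_x,\xi_{xx},m,\varrho$ be of class $C^2$ on $\ov D$. Assume that $\xi$ is periodic in $x$, is small in $C^2$, and has $\xi_3=0$ on $z=-1$. Suppose that
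\begin{equation}\label{Int}
\Pi\det DX=0,\qquad \Pi\curl\alpha=0,
\end{equation}
and that a function $\ov p(y,z)$ of class $C^2$ satisfies
\begin{equation}\label{Mean}
\nabla\ov p=m\nabla S-g\varrho\nabla Z.
\end{equation}
Set
\begin{equation}\label{Pres}
p:=\ov p-\Pi\big(\tfrac12m|X_x|^2+g\varrho X_3\big).
\end{equation}
Then $X$ maps $D$ diffeomorphically onto a domain $\Omega_\eta$, and \eqref{Eul} solves \eqref{WWa} and \eqref{WWb}.
\end{lemma}

\begin{proof}
The first claim follows from the smallness of $\xi$. The first component of $\alpha$ equals $-p_x$. Hence $\Pi(\alpha+\nabla p)$ is curl free and has vanishing first component. It is therefore independent of $x$, and so it is zero. An integration by parts in $x$ gives
\[
\av\alpha=-m\nabla S+g\varrho\nabla Z=-\nabla\ov p.
\]
Thus $\alpha+\nabla p=0$, which reads
\[
(DX)^{\top}\big(mX_{xx}+(\nabla P)\circ X+g\varrho e_3\big)=0.
\]
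The operator $u\cdot\nabla$ corresponds to $\sqrt{m/\varrho}\,\p_x$. So the last identity is the momentum equation, $\rho$ is transported, and $u$ is tangent to the boundary. Finally, with $J:=\det DX$, we have $(\dv u)\circ X=J^{-1}\p_x(J\sqrt{m/\varrho})=0$.
\end{proof}

\begin{rem}\label{R:obs}
Equation \eqref{Mean} can be solved for $\ov p$ exactly when
\[
\nabla m\times\nabla S=g\nabla\varrho\times\nabla Z.
\]
If the density is constant, this says that $S$ is constant along the regular level curves of $m$. On a sheared current these curves run out to lateral infinity, where $S$ vanishes for a localised wave. The next section turns this observation into a proof, without assuming that streamline coordinates exist globally.
\end{rem}

\section{Rigidity of laminar flows of constant density}\label{S:3}

In this section $\rho\equiv1$ and $\bU\in C^2(\R,\R^2\times\{0\})$. We put $q:=P+gz$. A solution of \eqref{WW} is called \emph{fully localised on the current $\bU$} if:
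\begin{itemize}
\item[(L1)] $\eta$, $q$, $u-\bU$ and $\nabla(u-\bU)$ tend to zero as $r\to\infty$, uniformly in $z$;
\item[(L2)] $|u-\bU|+|q|$ belongs to $L_2(\Omega_\eta)$, or is $O(r^{-\beta})$ for some $\beta>1/2$.
\end{itemize}
For comparison, the Kadomtsev--Petviashvili lump decays like $r^{-2}$. We make the following assumptions on the current:
\begin{itemize}
\item[(A1)] $\bU$ is not constant on $[-1,0]$;
\item[(A2)] on each non-trivial subinterval of $[-1,0]$ on which $|\bU|$ is constant, $\bU$ is a constant non-zero vector.
\end{itemize}

\begin{rem}
Let $V(z)e_1$ be a non-uniform current in the frame of the bed, and let $\mathbf c$ be any horizontal wave velocity. Then $\bU=Ve_1-\mathbf c$ satisfies (A1) and (A2), unless it vanishes on an interval. In particular, isolated critical levels are allowed. The assumptions also hold whenever $|\bU|$ is constant on no interval, for example when $\bU$ is analytic and $|\bU|$ is not constant.

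Some such assumptions are needed. Fully localised waves exist on uniform currents \cite{GS}, and on currents of constant speed which turn at a constant rate \cite{GW}. In a layer where $\bU=0$ one can insert a compactly supported flow of Gavrilov \cite{Ga}.
\end{rem}

\begin{thm}\label{MT1}
Let $\sigma\geq0$, and assume {\rm(A1)} and {\rm(A2)}. Then the only solution of \eqref{WW} with $\rho\equiv1$ which is fully localised on $\bU$ is the laminar flow $\eta=0$, $u=\bU$.
\end{thm}

Let $\omega:=\curl u$ and $H:=q+|u|^2/2$. The Euler equations give
\begin{equation}\label{Ber}
\nabla H=u\times\omega,\qquad (u\cdot\nabla)\omega=(\omega\cdot\nabla)u.
\end{equation}
In particular $H$ is constant along streamlines and vortex lines. Since $\omega\cdot\nabla H=0$,
\[
u\cdot\nabla(u\cdot\omega)=-\omega\cdot\nabla q+\tfrac12\,\omega\cdot\nabla|u|^2=\omega\cdot\nabla|u|^2.
\]
Combining this with the second relation in \eqref{Ber}, we obtain, for every constant vector $\ba$,
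\begin{equation}\label{Key}
\omega\cdot\nabla|u-\ba|^2=u\cdot\nabla\big((u-2\ba)\cdot\omega\big).
\end{equation}
The quantity differentiated on the left is non-negative, and the right side is a derivative along streamlines. We set
\[
H_0:=\tfrac12|\bU|^2,\qquad \cZ:=\{\zeta\in(-1,0)\,:\,H_0'(\zeta)\neq0\}.
\]
The main step uses neither (A1), (A2) nor the dynamic boundary condition.

\begin{lemma}\label{L:plane}
Consider a solution which is fully localised on $\bU$. For every $\zeta\in\ov\cZ$ the plane $z=\zeta$ lies in $\ov\Omega_\eta$, and on this plane $u=\bU(\zeta)$ and $q=0$.
\end{lemma}

\begin{proof}
By continuity it suffices to prove this for almost every $\zeta\in\cZ$. Given such a level, put
\[
\ba:=\bU(\zeta),\qquad \bb:=(\curl\bU)(\zeta).
\]
These vectors are horizontal. They are linearly independent, because $\ba\times\bb=H_0'(\zeta)e_3$.

\emph{Step 1: the Bernoulli surface near infinity.} Fix an interval $I=[\zeta_0-2\delta,\zeta_0+2\delta]\subset\cZ$. By (L1) and \eqref{Ber}, for large $R$ the set $\{r\geq R,\ z\in I\}$ lies in $\Omega_\eta$. On this set $H-H_0$ is small and $1/2\leq H_z/H_0'\leq2$. So, for $|\zeta-\zeta_0|\leq\delta$, the level set $H=H_0(\zeta)$ meets it in a graph
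\[
\Sigma=\{z=h(\bx,\zeta),\ r\geq R\},
\]
where $h$ takes values in the interior of $I$. A streamline or vortex line that starts on $\Sigma$ stays on it as long as $r\geq R$.

On $\Sigma$ we have $|h-\zeta|\leq C|H-H_0|$, and hence
\begin{equation}\label{onS}
|u-\ba|\leq C(|u-\bU|+|q|).
\end{equation}
Moreover $h\to\zeta$, $u\to\ba$ and $\omega\to\bb$ as $r\to\infty$ on $\Sigma$. The derivative $\p_\zeta h=H_0'(\zeta)/H_z$ is bounded below by a positive constant. Thus \eqref{onS}, (L2) and Fubini's theorem show that, for almost every $\zeta$,
\begin{equation}\label{alt}
\int_{r\geq R}|u(\bx,h)-\ba|^2\,d\bx<\infty\qquad\text{or}\qquad |u(\bx,h)-\ba|\leq Cr^{-\beta}.
\end{equation}
We fix such a $\zeta$.

\emph{Step 2: streamline coordinates.} Choose $c>0$ with $|t\ba+s\bb|\geq2c(|t|+|s|)$ for all $t,s\in\R$. Enlarge $R$ so that $|u-\ba|\leq c$ and $|\omega-\bb|\leq c$ on $\Sigma$, and take $N>R/c$. Let $Y:J\to\Omega_\eta$ be the maximal solution of $Y'=\omega(Y)$ for which $Y(0)$ is the point of $\Sigma$ with horizontal position $N\bb$.

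The field $u$ is bounded and tangent to the boundary. Its flow $\Phi_t$ is therefore complete, and preserves $\Omega_\eta$ and the free surface. Define
\[
X(t,s):=\Phi_t(Y(s)),\qquad (t,s)\in\R\times J.
\]
By \eqref{Ber}, $X_t=u(X)$ and $X_s=\omega(X)$.

Start at $Y(0)$, follow the vortex line for a time $s\geq0$, and then follow the streamline for a time $t$. While this path is on $\Sigma$, its horizontal position differs from $t\ba+(N+s)\bb$ by at most $c(|t|+s)$. Hence
\begin{equation}\label{far}
r\geq c(N+|t|+s)>R
\end{equation}
along it, and it never leaves $\Sigma$. So $[0,\infty)\subset J$, and $X$ maps the half-plane $s\geq0$ into $\Sigma$. The bounds on $X_t-\ba$ and $X_s-\bb$ also show that the horizontal part of $X$ is bi-Lipschitz on this half-plane.

Now let $K\subset J$ be a compact interval containing $0$. The curve $X(t,\cdot)$ is the vortex line through $X(t,0)$, and $\omega$ is bounded on $\Sigma$. By \eqref{far}, for large $|t|$ the point $X(t,s)$ lies on $\Sigma$ for all $s\in K$. It tends to infinity as $|t|\to\infty$, uniformly in $s\in K$.

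\emph{Step 3: the streamlines are straight.} Put
\[
E(s):=\int_\R|u(X(t,s))-\ba|^2\,dt\in[0,\infty],\qquad s\in J.
\]
Let $f:=(u-2\ba)\cdot\omega$. Then \eqref{Key} reads $\p_s|u(X)-\ba|^2=\p_tf(X)$. We integrate this over $[-T,T]\times[s_1,s_2]$ and let $T\to\infty$. By Step 2, $f(X)$ tends to the same limit $-\ba\cdot\bb$ at both ends, uniformly in $s$. Therefore $E$ is constant on $J$.

In the first case of \eqref{alt}, the bi-Lipschitz property gives $\int_0^\infty E\,ds<\infty$. In the second case, \eqref{far} gives $E(s)\leq C(N+s)^{1-2\beta}$ for $s\geq0$. In either case the constant is zero. Thus $u(X)=\ba$ and $X(t,s)=Y(s)+t\ba$.

\emph{Step 4: they fill the plane.} Letting $t\to\infty$ in $Y_3(s)=X_3(t,s)$ and in $Y'(s)=\omega(X(t,s))$, we find $Y_3=\zeta$ and $Y'=\bb$. Suppose that $s_0:=\inf J$ is finite. Then $Y(0)+s_0\bb$ lies on the free surface. By continuity $u=\ba$ on the line through this point in the direction $\ba$. This line is then a streamline, and so it lies in the free surface. That is impossible, since $\zeta<0$ and $\eta\to0$.

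Hence $J=\R$, and $X$ parametrises the whole plane $z=\zeta$. On it $u=\ba$ and $H=H_0(\zeta)$, so that $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By (A1) and (A2) the set $\cZ$ is not empty. We first treat a component $(\zeta_1,\zeta_2)$ of $(-1,0)\setminus\ov\cZ$. By (A2), $\bU$ equals a constant $\ba\neq0$ on it, and after a rotation $\ba=|\ba|e_1$. At least one endpoint lies in $\ov\cZ\cap(-1,0)$. By Lemma \ref{L:plane}, $u=\ba$ on the plane at the height of any such endpoint. As in Step 4, this plane does not touch the free surface. Let
\[
G:=\{\zeta_1\leq z\leq\zeta_2\}\ \text{ if }\zeta_2<0,\qquad G:=\{\zeta_1\leq z\leq\eta\}\ \text{ if }\zeta_2=0.
\]
This set is invariant under the flow. In it $u\to\ba$, $\omega\to0$ and $q\to0$ as $r\to\infty$.

We claim that if $u_1>0$ on $G_0:=G\cap\{x\geq x_0\}$, then $u=\ba$ and $q=0$ on $G_0$. Indeed, $u_1$ then has a positive lower bound on $G_0$, so every streamline in $G_0$ escapes to $x=+\infty$. Hence $H=|\ba|^2/2$ on $G_0$, and \eqref{Ber} gives $\omega=\lambda u$ for a scalar function $\lambda$. Taking the divergence, we see that $\lambda$ is constant along streamlines. It tends to zero at infinity, so $\omega=0$ on $G_0$.

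Thus $u-\ba$ is divergence free and curl free in the connected interior of $G_0$, and vanishes on a flat piece of its boundary. Its extension by zero across that piece is harmonic, and therefore vanishes. This proves the claim.

The hypothesis of the claim holds for large $x_0$. Suppose that the infimum $x_*$ of the values for which it holds is finite. Then $u=\ba$ on $G\cap\{x\geq x_*\}$. By continuity and (L1), the hypothesis also holds for some $x_0<x_*$, a contradiction. So $u=\ba$ and $q=0$ on $G$. If $\zeta_2=0$, then \eqref{WWb} gives $\eta_x=0$, and so $\eta=0$.

Together with Lemma \ref{L:plane}, this shows that $\eta\geq0$ and that $u=\bU$, $q=0$ for $-1\leq z\leq0$. It remains to exclude fluid above $z=0$. We integrate the vertical momentum equation over $0<z<\eta$. Since $u_3=P=0$ on $z=0$, the boundary conditions give
\begin{equation}\label{weight}
g\eta-\sigma\mathcal H+\dv_\bx\int_0^\eta u_3\,(u_1,u_2)\,dz=0.
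\end{equation}
As $\eta$ is non-negative with bounded second derivatives, Taylor's formula yields $|\nabla\eta|^2\leq C\eta$. Consequently
\[
\Big|\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}-\nabla\eta\Big|\leq|\nabla\eta|^2\leq C\eta.
\]
For $0<\e<1$ the function $\chi:=\exp(-\e\sqrt{1+r^2})$ satisfies $|\nabla\chi|+|\Delta\chi|\leq C\e\chi$. We multiply \eqref{weight} by $\chi$ and integrate by parts, twice in the term $\Delta\eta$. This gives
\[
g\int_{\R^2}\chi\eta\,d\bx\leq C\e\int_{\R^2}\chi\eta\,d\bx,
\]
with $C$ independent of $\e$. Taking $\e$ small, we conclude that $\eta=0$.
\end{proof}

\section{Non-laminar solutions}\label{S:4}

\subsection{The functional analytic setting}
We now let the density vary, and consider the laminar flow with $\bU=U(z)e_1$ and density $\rho_0(z)$. With $M:=\rho_0U^2$, we assume:
\begin{itemize}
\item[(B1)] $U$ and $\rho_0$ are positive and real-analytic on $[-1,0]$;
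\item[(B2)] $\kappa^2M+g\rho_0'>0$ on $[-1,0]$.
\end{itemize}

\begin{rem}
Condition (B2) says that the frequency $\kappa U$ felt by a particle exceeds the buoyancy frequency. It holds for all large $\kappa$.
\end{rem}

Let $\Lambda:=\kappa\Z\times\R$, with the product $dk$ of the counting and Lebesgue measures. We write $k=(k_1,l)$. For $j\in\{0,1,2\}$ let $W^j(D)$ be the space of real functions
\[
f(\bx,z)=\int_\Lambda\hat f(k,z)e^{ik\cdot\bx}\,dk
\]
with finite norm
\[
\|f\|_j:=\int_\Lambda|\hat f(k,\cdot)|_{j,k}\,dk,\qquad
|v|_{j,k}:=\sum_{i=0}^j(1+|k|)^{j-i}\|v^{(i)}\|_{C([-1,0])}.
\]
We write $W^j$ for the corresponding space of functions of $\bx$, and $W^j(\R)$ for functions of $y$ alone. The notation $W^{j,2}$ means that $f$, $f_x$ and $f_{xx}$ all belong to $W^j$.

By Young's inequality these spaces are Banach algebras. Their elements are of class $C^j$, and tend to zero with their derivatives up to order $j$ as $|y|\to\infty$. Multiplication by smooth functions of $z$ is bounded, and so is the trace $W^j(D)\to W^j$. If $F$ is analytic on $[-1,0]$, its Taylor series shows that $f\mapsto F(z+f)-F(z)$ is analytic near zero in $W^j(D)$.

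The unknown on the surface is the vertical displacement $w\in W^{2,2}$. We write
\[
\xi=\tilde\xi+(1+z)\av w\,e_3,\qquad
\tilde\xi\in\mathbb X:=\{\tilde\xi\in W^{2,2}(D)^3\,:\,\av{\tilde\xi}=0,\ \tilde\xi_3|_{z=-1}=0\}.
\]
Then $Z=z+(1+z)\av w$, which is the flattening map of \cite{HM} applied to the mean surface. Given a constant $\gamma$, to be chosen later, we set
\begin{equation}\label{Ans}
\begin{gathered}
m:=M(Z)+\gamma S,\qquad \varrho:=\rho_0(Z)-g^{-1}M'(Z)S,\\
\ov p:=P_0(Z)+M(Z)S+\tfrac12\gamma S^2.
\end{gathered}
\end{equation}
With this choice \eqref{Mean} holds identically. The interior problem therefore consists of \eqref{Int} and the condition $\xi_3=w$ on $z=0$. We write it as
\[
\mathcal F(\tilde\xi,w):=\big(\Pi\det DX,\ \Pi\curl\alpha,\ \tilde\xi_3|_{z=0}-\Pi w\big)=0.
\]
Let $\mathbb Y$ be the space of triples $(d,f,\tilde w)\in W^{1,2}(D)\times W^1(D)^3\times W^{2,2}$ whose components have zero average in $x$ and satisfy $\dv f=0$. We have
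\[
\curl\alpha=\sum_{i=1}^3\nabla(m\,\p_x^2\xi_i)\times\nabla X_i+g\nabla\varrho\times\nabla X_3.
\]
Here $\xi_{xx}$, $m-M$ and $\varrho-\rho_0$ all lie in $W^2(D)$. So $\mathcal F$ is an analytic map from a neighbourhood of zero in $\mathbb X\times W^{2,2}$ into $\mathbb Y$, and $\mathcal F(0,0)=0$.

\begin{lemma}\label{L:T}
Assume {\rm(B1)} and {\rm(B2)}. Near the origin, the solutions of $\mathcal F=0$ form the graph $\tilde\xi=\T(w)$ of an analytic map $\T$.
\end{lemma}

\begin{proof}
By the implicit function theorem, it suffices to show that
\[
\mathcal L\tilde\xi:=\p_{\tilde\xi}\mathcal F(0,0)[\tilde\xi]
=\big(\dv\tilde\xi,\ \curl(M\tilde\xi_{xx}-g\rho_0'\tilde\xi_3e_3),\ \tilde\xi_3|_{z=0}\big)
\]
is an isomorphism from $\mathbb X$ onto $\mathbb Y$. Only wave vectors with $|k_1|\geq\kappa$ occur. For these, the functions
\[
M_k:=M+g\rho_0'/k_1^2
\]
are bounded in $C^1$ and bounded below by a positive constant, uniformly in $k$, by (B2).

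Fix $k$. Let $v$, $\hat d$ and $v_0$ be the Fourier coefficients of $\tilde\xi_{xx}$, $d_{xx}$ and $\tilde w_{xx}$. We resolve vectors along $k/|k|$, $e_3\times k/|k|$ and $e_3$. The equation $\mathcal L\tilde\xi=(d,f,\tilde w)$ becomes
\begin{equation}\label{ODE}
\begin{aligned}
i|k|v_\parallel+v_3'&=\hat d,&\qquad (Mv_\parallel)'-i|k|M_kv_3&=\hat f_\perp,\\
i|k|Mv_\perp&=\hat f_3,&-(Mv_\perp)'&=\hat f_\parallel,
\end{aligned}
\end{equation}
with $v_3(-1)=0$ and $v_3(0)=v_0$. Put
\[
Q:=|\hat d|_{1,k}+|\hat f|_{1,k}+|k|^2|v_0|.
\]
The two equations in the second line of \eqref{ODE} are compatible, since $\dv f=0$. They determine $v_\perp$ and give $|v_\perp|_{2,k}\leq CQ$. Eliminating $v_\parallel$ from the first line, we obtain
\[
(Mv_3')'-|k|^2M_kv_3=(M\hat d)'-i|k|\hat f_\perp.
\]
This Dirichlet problem has a unique solution. The maximum principle, applied to the real and imaginary parts, gives $|k|^2\|v_3\|_\infty\leq CQ$. The equation then bounds $(Mv_3')'$ by $CQ$, and interpolation yields $|v_3|_{2,k}\leq CQ$.

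The first equation in \eqref{ODE} now determines $v_\parallel$, with $|k|^2\|v_\parallel\|_\infty\leq CQ$. The second equation and its derivative bound $|k|v_\parallel'$ and $v_\parallel''$ by $CQ$. Thus $|v|_{2,k}\leq CQ$ with $C$ independent of $k$, and integration over $\Lambda$ proves the claim.
\end{proof}

Only the dynamic boundary condition is left. Let $p$ be given by \eqref{Pres} and \eqref{Ans} with $\tilde\xi=\T(w)$, and define
\begin{equation}\label{Psi}
\Psi(\sigma,w):=-p|_{z=0}-\sigma\mathcal H.
\end{equation}
The curvature $\mathcal H$ is computed from the parametrisation $X|_{z=0}$ of the surface. It is linear in the second tangential derivatives of $\xi$, which belong to $W^{0,2}$, with coefficients analytic in the first derivatives. Moreover $p|_{z=0}\in W^2\subset W^{0,2}$. So $\Psi$ is analytic near $\R\times\{0\}\subset\R\times W^{2,2}$, with values in $W^{0,2}$, and $\Psi(\sigma,0)=0$.

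By Lemma \ref{L:Lag}, each small zero of $\Psi(\sigma,\cdot)$ gives a solution of \eqref{WW}. By the uniqueness in Lemma \ref{L:T}, $\Psi$ commutes with horizontal translations and with the reflections in $x$ and in $y$.

\subsection{Characterisation of $\p_w\Psi(\sigma,0)$ as a Fourier multiplier}
For $k_1\neq0$ let $\phi_k$ be the solution of
\begin{equation}\label{TG}
(M\phi')'=|k|^2M_k\phi,\qquad \phi(-1)=0,\quad \phi(0)=1.
\end{equation}
By \eqref{ODE}, the Fourier coefficient of $\T'(0)[w]$ has vertical part $\phi_k\hat w$ and horizontal part $ik|k|^{-2}\phi_k'\hat w$. The linear part of \eqref{Psi} is
\[
g\rho_0(0)w+M(0)\,\p_x\xi_1|_{z=0}-\sigma\Delta w.
\]
So $\p_w\Psi(\sigma,0)$ is the Fourier multiplier with symbol
\begin{equation}\label{mu}
\mu(\sigma,k)=g\rho_0(0)+\sigma|k|^2-k_1^2\D(k),
\end{equation}
where the last term is absent for $k_1=0$, and
\begin{equation}\label{Dk}
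\D(k):=\frac{M(0)\phi_k'(0)}{|k|^2}
=\min_{\phi(-1)=0,\ \phi(0)=1}\int_{-1}^0\Big(\frac{M\phi'^2}{|k|^2}+M_k\phi^2\Big)\,dz.
\end{equation}
The symbol vanishes at $k=(\kappa,0)$ when $\sigma$ equals
\begin{equation}\label{sig}
\sigma_*:=\D(\kappa,0)-g\rho_0(0)/\kappa^2.
\end{equation}

\begin{lemma}\label{L:mu}
Assume {\rm(B1)}. There is $K>0$ such that, for $\kappa\geq K$, condition {\rm(B2)} holds, $\sigma_*>0$, and:
\begin{itemize}
\item[$(i)$] $g\rho_0(0)+\frac14\sigma_*|k|^2\leq\mu(\sigma_*,k)\leq g\rho_0(0)+\sigma_*|k|^2$ for all $k\in\Lambda$ with $|k_1|\neq\kappa$;
\item[$(ii)$] $\mu(\sigma_*,(\kappa,l))\geq\sigma_*l^2$ for all $l$, and $\mu(\sigma_*,(\kappa,l))=bl^2+O(l^4)$ as $l\to0$, for some $b>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{TG} and \eqref{Dk}, $\D(k_1,l)$ is positive, smooth and even in $l$, and decreasing in $|l|$. For $l=0$ the function $v=\sqrt M\phi_k$ solves
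\[
v''=(k_1^2+V)v,\qquad V:=g\rho_0'/M+(\sqrt M)''/\sqrt M.
\]
Put $k_\pm:=(k_1^2\pm\|V\|_\infty)^{1/2}$. For large $k_1$ the maximum principle places $v/v(0)$ between the two functions $\sinh(k_\pm(1+z))/\sinh k_\pm$. Hence $v'(0)/v(0)$ lies between $k_-\coth k_-$ and $k_+\coth k_+$. It follows that
\[
\D(k_1,0)=M(0)/k_1+O(k_1^{-2})\qquad\text{as }k_1\to\infty.
\]
For large $\kappa$ we thus have $\sigma_*>0$ and $\D(j\kappa,l)\leq\frac34\sigma_*$ for all $j\geq2$ and all $l$. This gives $(i)$. Part $(ii)$ follows from
\[
\mu(\sigma_*,(\kappa,l))=\sigma_*l^2+\kappa^2\big(\D(\kappa,0)-\D(\kappa,l)\big).\qedhere
\]
\end{proof}

\subsection{Main existence result}

\begin{thm}\label{MT2}
Assume {\rm(B1)}, let $\kappa\geq K$, and define $\sigma_*$ by \eqref{sig}. There are positive constants $\e_0,c_1,c_2$ such that, for every $\e\in(0,\e_0)$, problem \eqref{WW} with $\sigma=\sigma_*+\e^2$ has a solution with the following properties.
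\begin{itemize}
\item[$(i)$] It is $2\pi/\kappa$-periodic in $x$. The functions $\eta$, $u-Ue_1$, $\rho-\rho_0$ and $P-P_0$ are $O(\e)$ in $C^2$, and tend to zero with their first and second derivatives as $|y|\to\infty$.
\item[$(ii)$] Uniformly on $\R^2$,
\[
\eta(x,y)=\e c_1\sech(\e c_2y)\cos(\kappa x)+o(\e)\qquad\text{as }\e\to0.
\]
\end{itemize}
\end{thm}

\begin{rem}
By $(i)$, the vorticity is close to $U'(z)e_2$, which need not be small. If $\rho_0'<0$ on $[-1,0]$, the waves are stably stratified for small $\e$. If $\rho_0$ is constant and $U$ is not, the construction introduces a density variation of order $\e^2$ through \eqref{Ans}. This variation is what removes the obstruction of Remark \ref{R:obs}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{MT2}]
The zero of the symbol belongs to the continuous spectrum, so the Crandall--Rabinowitz theorem used in \cite{HM} does not apply. We reduce to the first harmonic in $x$ and then rescale.

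\emph{Step 1: reduction to the first harmonic.} We restrict $\Psi$ to functions which are even in $x$, and write
\[
w=a(y)\cos(\kappa x)+\theta,
\]
where $a\in W^2(\R)$ and $\theta$ contains no harmonics with $|k_1|=\kappa$. By Lemma \ref{L:mu}$(i)$, $\p_w\Psi(\sigma_*,0)$ is an isomorphism between the subspaces of $W^{2,2}$ and $W^{0,2}$ without these harmonics. The implicit function theorem solves the corresponding part of $\Psi=0$ for an analytic function $\theta(\sigma,a)=O(\|a\|_2^2)$. The coefficient of $\cos(\kappa x)$ leaves the equation
\begin{equation}\label{Red}
\mu\big(\sigma,(\kappa,-i\p_y)\big)a+\mathcal N(\sigma,a)=0.
\end{equation}
Here $\mathcal N$ is analytic near $(\sigma_*,0)$, takes values in $W^0(\R)$, has no linear part in $a$, and preserves evenness in $y$. Translation by $\pi/\kappa$ in $x$ shows that it is odd in $a$. Thus
\begin{equation}\label{Tay}
\mathcal N(\sigma,a)=\mathcal N_3(\sigma)[a,a,a]+O(\|a\|_2^5),
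\end{equation}
with $\mathcal N_3(\sigma)$ bounded, symmetric and trilinear. The derivative of the remainder is $O(\|a\|_2^4)$.

The Taylor coefficients of $\T$, $\Psi$ and $\theta$ up to order three are obtained in finitely many steps. Each step is a product, a derivative, a trace, a multiplication by a function of $z$, a projection onto harmonics in $x$, an application of $\mathcal L^{-1}$, or a division by $\mu$ with $|k_1|\neq\kappa$. In $\mathcal N_3$ only harmonics with $|k_1|\leq3\kappa$ occur. All the linear operations act on each frequency $l$ separately, and continuously in $(\sigma,l)$. Hence there is a continuous symbol $\nu$ such that
\[
\mathcal N_3(\sigma)[a_1,a_2,a_3](y)=\int_{\R^3}\nu(\sigma,l_1,l_2,l_3)\prod_{j=1}^3\hat a_j(l_j)e^{il_jy}\,dl_1\,dl_2\,dl_3.
\]
We apply the complexification of the bounded map $\mathcal N_3(\sigma)$ to functions with $\hat a_j$ concentrating at $l_j$. This gives, uniformly for $\sigma$ near $\sigma_*$,
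\begin{equation}\label{nub}
|\nu(\sigma,l_1,l_2,l_3)|\leq C\prod_{j=1}^3(1+|l_j|)^2.
\end{equation}

\emph{Step 2: the choice of $\gamma$.} The real number $\nu_0:=\nu(\sigma_*,0,0,0)$ is the cubic coefficient obtained by carrying out the same steps with a constant amplitude $a$. We need only its dependence on $\gamma$.

Write $\phi:=\phi_{(\kappa,0)}$. To leading order $\xi=a\xi^0$ and $S=a^2S_0$, where
\[
\xi^0:=\big(-\kappa^{-1}\phi'\sin(\kappa x),\,0,\,\phi\cos(\kappa x)\big),\qquad
S_0:=\tfrac{\kappa^2}2\av{|\xi^0|^2}=\tfrac14(\phi'^2+\kappa^2\phi^2).
\]
By \eqref{Ans}, $\gamma$ first appears at order $a^3$. It enters $\mathcal F$ through the term $\gamma a^3\curl(S_0\xi^0_{xx})$, and $\Psi$ through the term $\gamma a^3S_0\,\p_x\xi^0_1$.

The first of these changes $\tilde\xi$ by $\gamma a^3\xi^1$. Here $\xi^1$ is a first harmonic with $\dv\xi^1=0$ and $\xi^1_3=0$ on $\p D$. With $\mathbb M:=\operatorname{diag}(M,M,M_{(\kappa,0)})$, the field $\mathbb M\xi^1+S_0\xi^0$ is curl free. So, for some function $\psi$,
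\begin{equation}\label{xi1}
\mathbb M\xi^1+S_0\xi^0=\nabla\big(\psi(z)\cos(\kappa x)\big).
\end{equation}
The total change in $\Psi$ at order $a^3$ is therefore
\[
\gamma a^3\,\p_x(M\xi_1^1+S_0\xi^0_1)|_{z=0}=-\gamma a^3\kappa^2\psi(0)\cos(\kappa x).
\]

To find $\psi(0)$, we multiply \eqref{xi1} by $\xi^0$, average in $x$ and integrate in $z$. The field $\mathbb M\xi^0$ is a periodic gradient, so it is orthogonal to $\xi^1$. Since $\dv\xi^0=0$, we are left with
\[
\frac2{\kappa^2}\int_{-1}^0S_0^2\,dz=\frac{\psi(0)}2.
\]
Consequently
\[
\nu_0(\gamma)=\nu_0(0)-4\gamma\int_{-1}^0S_0^2\,dz.
\]
We fix $\gamma$ so large that $\nu_0<0$.

\emph{Step 3: rescaling.} Let $\sigma=\sigma_*+\e^2$. Denote by $R_\e$ the Fourier multiplier on $\R$ with symbol
\[
r_\e(l):=\frac{\e^2}{\mu(\sigma_*+\e^2,(\kappa,\e l))}\quad(\e>0),\qquad r_0(l):=\frac1{\kappa^2+bl^2}.
\]
By \eqref{mu} and Lemma \ref{L:mu}$(ii)$, we have $0<r_\e\leq(\kappa^2+\sigma_*l^2)^{-1}$, and $r_\e\to r_0$ locally uniformly. In particular, for $\e\leq1$,
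\begin{equation}\label{rb}
(1+\e|l|)^2r_\e(l)\leq C\big(\e^2+(1+|l|)^{-2}\big).
\end{equation}
We look for a solution of \eqref{Red} of the form
\[
a(y)=\e(R_\e B)(\e y),
\]
with $B$ in the space $W^0_e$ of even functions in $W^0(\R)$. The norm of $W^0(\R)$ is invariant under dilations, and \eqref{rb} gives $\|a\|_2\leq C\e\|B\|_0$. After division by $\e^3$, and in the variable $\e y$, equation \eqref{Red} becomes
\[
\mathcal G_\e(B):=B+\mathcal K_\e[B,B,B]+O(\e^2)=0.
\]
By \eqref{Tay}, the remainder is $O(\e^2)$ in $C^1$ on bounded subsets of $W^0_e$. The trilinear map $\mathcal K_\e$ has the symbol
\[
\nu(\sigma_*+\e^2,\e l_1,\e l_2,\e l_3)\prod_{j=1}^3r_\e(l_j).
\]
This symbol converges to $\nu_0\prod_jr_0(l_j)$ locally uniformly. By \eqref{nub} and \eqref{rb} it is uniformly small when $\e$ is small and some $|l_j|$ is large. The convergence is therefore uniform on $\R^3$. It follows that
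\[
\mathcal G_\e(B)\longrightarrow\mathcal G_0(B):=B+\nu_0(R_0B)^3
\]
in $C^1$, uniformly on bounded subsets of $W^0_e$.

\emph{Step 4: solution of the limit problem and conclusion.} In terms of $A=R_0B$, the equation $\mathcal G_0(B)=0$ is
\[
\kappa^2A-bA''+\nu_0A^3=0.
\]
It has the solution
\[
A_0(y)=c_1\sech(c_2y),\qquad c_1:=\kappa\sqrt{2/|\nu_0|},\quad c_2:=\kappa/\sqrt b.
\]
Put $B_0:=-\nu_0A_0^3$, so that $R_0B_0=A_0$. Then $\mathcal G_0'(B_0)=\mathrm{id}+3\nu_0A_0^2R_0$.

On the Fourier side, $A_0^2R_0$ is multiplication by the decaying function $r_0$ followed by convolution with a Schwartz function. It is compact on $L_1(\R)$ by the Kolmogorov--Riesz criterion. If $B\in W^0_e$ lies in the kernel of $\mathcal G_0'(B_0)$, then $A=R_0B$ is an even decaying solution of
\[
\kappa^2A-bA''+3\nu_0A_0^2A=0.
\]
Its Wronskian with the odd solution $A_0'$ vanishes, and so $A=0$. Thus $\mathcal G_0'(B_0)$ is invertible on $W^0_e$.

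For small $\e$ the map $B\mapsto B-\mathcal G_0'(B_0)^{-1}\mathcal G_\e(B)$ is therefore a contraction of a small ball around $B_0$. Its fixed points $B_\e$ converge to $B_0$ as $\e\to0$, and $R_\e B_\e\to A_0$ in $W^0(\R)$. We obtain zeros $w_\e$ of $\Psi(\sigma_*+\e^2,\cdot)$ which are $O(\e)$ in $W^{2,2}$ and satisfy
\[
w_\e=\e A_0(\e y)\cos(\kappa x)+o(\e)
\]
uniformly.

Lemma \ref{L:Lag} turns them into solutions of \eqref{WW}. The functions $\xi$, $\xi_x$, $m-M$, $\varrho-\rho_0$ and $p-P_0$ are $O(\e)$ in $W^2(D)$, which gives $(i)$. Finally, the surface is determined by $\eta(x+\xi_1,y+\xi_2)=w_\e$ on $z=0$. Hence $\eta=w_\e+O(\e^2)$ uniformly, which gives $(ii)$.
\end{proof}

\end{document}
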